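# Firing Squads on Directed Networks Need Time Exponential in the Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the firing squad synchronization problem on strongly connected directed networks of finite automata cannot be solved in time linear, or even polynomial, in the diameter. For $N$ nodes and diameter $D$, the known bounds were $\Omega(D)$ and $O(ND)$. We prove that every solution takes time $\Omega(N^{1/7})$ on some network of degree two and diameter $O(\log N)$. The optimal worst-case time as a function of the diameter is therefore $2^{\Theta(D)}$.

The bound already applies to the easier task of detecting that a broadcast has reached all nodes. It holds even if nodes have unbounded memory and unique names, know $N$, and know which of their ports are connected. With a smaller exponent, it extends to randomized protocols with bounded error.

## 1 Introduction

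In this paper we study how long it takes to synchronize a network whose links are one-way. The network is a strongly connected directed graph of bounded degree, whose nodes are identical finite automata working in synchronous steps. Initially all nodes are asleep except one, the *root*. In the *firing squad problem*, all nodes must enter a firing state for the first time at the same step. In the *wake-up-and-report problem*, the root must only announce, at some point, that no node is still asleep. One automaton must work for all networks, and its running time is measured against the number of nodes $N$ and the diameter $D$.

The firing squad problem was posed by Myhill in 1957 for a line [9]. With two-way links, it can be solved in time $O(D)$ on all graphs [10]. For one-way links, Kobayashi [7] gave an exponential-time solution. Even, Litman and Winkler [3] achieved $O(N^2)$, and Ostrovsky and Wilkerson [11] improved this to $O(ND)$ in 1995. Goldstein and Meyer [6] then showed that the two problems have the same asymptotic time complexity, and that both need time $\Omega(D)$. There is also conditional evidence against solutions of exactly minimal time [5]. To our knowledge, no lower bound better than $\Omega(D)$ was known in this model. Since $N$ can be exponential in $D$, the gap is exponential.

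The closest lower bound concerns a different model. Kuhn and Oshman [8] consider directed networks of unbounded degree in which a node broadcasts $b$-bit messages without knowing who hears them. They show that computing a function such as the minimum takes $\Omega(\sqrt{N/b})$ rounds at diameter 2, if no good bound on the diameter is known in advance. The difficulty there is to exclude a long path whose nodes have no shortcuts. However, the automata of [11] know which of their input and output ports are connected (see [4]), so a node would notice that its shortcut is missing.

This leaves the following question: can a directed network of automata be synchronized in time $O(D)$, or at least in time polynomial in $D$? We show that it cannot.

**Contributions.** Our main result determines the dependence on the diameter, up to the constant in the exponent.

**Theorem 1.** *Fix a degree bound $\delta\ge2$. Every finite-state solution of the firing squad problem, or of the wake-up-and-report problem, takes time $2^{\Omega(D)}$ on some network of diameter at most $D$. Time $2^{O(D)}$ suffices for both problems.*

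The upper bound is the $O(ND)$ bound of [11], since $N\le\delta^{D+1}$. We prove the lower bound for much more powerful protocols, whose only limited resource is the number $b$ of bits per message.

**Theorem 2.** *Let $N,L,b$ be positive integers with $L\ge\log_2N$ and $N\ge2^{21}L^2b^2$. Every deterministic protocol of bandwidth $b$ that solves wake-up-and-report on all $N$-node networks of degree two takes more than*
$$\frac1{16}\left(\frac{NL^5}{b^2}\right)^{1/7}$$
*steps on one such network of diameter $\Theta(L)$.*

A firing squad solution also solves wake-up-and-report, as the root can report when it fires. Hence Theorem 1 follows by taking $b$ constant and $N=2^L$. Larger values of $L$ rule out time $O(D)$ whenever $\log N\le D=o(\sqrt N)$.

Our networks have many long parallel lanes, as in [8, 12], with shortcuts to the root. We never remove a shortcut. Instead, we redirect the shortcuts of two lanes into one another, so that the senders see no change. We hide the change from the receivers among edges coming from a few other lanes, called *hubs*. This works because a node sends its messages without knowing whether it serves as a hub.

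Our second contribution is that randomization does not bring the time down to a polynomial in $D$.

**Theorem 3.** *Let $N$ be large enough and $b\le N^{1/40}$. Consider a randomized protocol of bandwidth $b$ such that, on every $N$-node network of degree two, the root reports while some node is asleep with probability at most $1/3$. Then on one such network of diameter $O(\log N)$, with probability at least $1/2$, the root does not report during the first $\Omega(N^{1/37}/b)$ steps.*

**Paper outline.** Section 2 defines the model and the networks shared by both proofs. We prove Theorem 2 in Section 3 and Theorem 3 in Section 4, and conclude in Section 5.

## 2 Networks and Traps

This section describes a fixed graph, the *skeleton*, which we later complete in various ways. We then identify a pattern, the *trap*, that the root must rule out before it reports.

**Network model.** A *network* is a strongly connected directed graph on $\{1,\dots,N\}$, with root $1$. Each node has two input ports and two output ports, and each port carries at most one edge. A *protocol of bandwidth $b$* uses an alphabet $\Sigma$ of at most $2^b$ symbols, one of which is blank. At each step $1,2,\dots$, each node sends one symbol on each outgoing edge.

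The *view* of a node at time $k$ consists of its name, the number $N$, the set of its connected ports, and the symbols received on each port up to step $k$. What it sends at step $k+1$, and whether it reports or fires at time $k$, are arbitrary functions of this view. A non-root node is *asleep* as long as it has received only blanks. It must then send blanks and cannot fire. In particular, a node at distance more than $k$ from the root is asleep at time $k$.

Finite automata are a special case, with $b$ constant. A *randomized protocol* is a probability distribution over protocols, so shared randomness is allowed.

**The skeleton.** Fix positive integers $g,m,w,L$ and put $T=mL$. We assume
$$L\ge\log_2N,\qquad w>T,\qquad N\ge50gmw^2. \tag{1}$$
All trees below are full binary trees of minimum depth, hence of depth at most $L$.

- A *funnel* is a tree directed towards its top, with one further edge, the *outlet*, leaving the top. It has $w$ leaves, called *sockets* and indexed by $\mathbb Z_w$.
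- A *station* has two funnels, called *straight* and *cross*. Their outlets enter the first node of a path of $L$ edges, the *neck*. The last node of the neck is the top of a tree directed towards its $w$ leaves. These leaves are called *plugs* and are indexed by $\mathbb Z_w$.
- A *block* has a station $S(t,\sigma,i)$ for each *layer* $0\le t\le m$, *side* $\sigma\in\{0,1\}$ and $i\in\mathbb Z_w$. The stations with the same $(\sigma,i)$ form a *lane*. Stations of layer $m$ stop at the end of their neck. The block also has an *exit funnel* $E(t,\sigma)$ for each $1\le t\le m$ and each $\sigma$.

The skeleton consists of $g$ disjoint blocks and two more trees. The *broadcast tree* leads from the root to all sockets, which are its leaves, and enters each socket by its first input port. The *return tree* is directed towards its top. Its leaves are the heads of the outlets of the exit funnels and the ends of the necks of layer $m$. A single *return edge* goes from its top to the root.

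Including its share of these two trees, a station accounts for at most $9w$ nodes and an exit funnel for at most $4w$. The total is at most $44gmw^2$. To reach exactly $N$ nodes, we add a spare exit funnel with $a\ge1$ sockets, which contributes $3a+1$ nodes, and subdivide its outlet at most twice. We fix all names and port numbers once and for all.

**Wirings.** For $1\le t\le m$, the *funnels of $(t,\sigma)$* are the straight funnels of the stations $S(t,\sigma,\cdot)$, the cross funnels of the stations $S(t,1-\sigma,\cdot)$, and $E(t,\sigma)$. A *wiring of $(t,\sigma)$* attaches the plugs of the stations $S(t-1,\sigma,\cdot)$ to distinct sockets of these funnels. Attaching a plug means adding an edge from its first output port to the second input port of the socket.

Wiring every $(t,\sigma)$ in every block gives a network. Indeed, every node is reachable from the root. Moreover, deleting the return edge leaves an acyclic graph whose only sink is the top of the return tree.

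**Observation 4.** *Suppose that, from every node of every station, some path to the return tree meets only $O(1)$ stations. Then the diameter is $\Theta(L)$.*

Indeed, each tree and each neck is crossed in at most $L$ steps, so every node has distance $O(L)$ from and to the root. The distance from the start of a neck to its end is $L$.

**Cutting the return edge.** Fix a protocol. The *trace* of an edge is the word that it carries during the first $T$ steps. The *summary* of a funnel is the trace of its outlet. Writing $x=bT$, there are at most $2^x$ possible traces.

For $\tau\in\Sigma^T$, the *$\tau$-run* is obtained by giving $\tau$ to the root as its input and computing all traces in topological order. Its *answer* is the trace computed for the return edge.

**Observation 5.** *For a fixed $\tau$, the following hold in the $\tau$-run, whatever the wiring.*

1. *The summary of a funnel is determined by which of its sockets have a plug and by the traces that these sockets receive from their plugs.*
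2. *The trace sent by a plug is determined by the two summaries of its station, wherever the plug is attached.*
3. *The answer is determined by the summaries.*

*Moreover, the return edge has trace $\tau$ in the real run if and only if the $\tau$-run has answer $\tau$.*

The three items hold because the traces in the broadcast tree depend only on $\tau$, and because sockets are the only nodes whose connected ports depend on the wiring. For the last statement, induction on the steps shows that exactly one assignment of traces obeys the protocol at every node.

**Traps.** A *trap* in a block is a pair $(v_0,v_1)\in\mathbb Z_w^2$ such that, for all $1\le t\le m$, all plugs of $S(t-1,0,v_0)$ and $S(t-1,1,v_1)$ are attached to $S(t,0,v_0)$ or $S(t,1,v_1)$. We exploit a trap by stretching a part of the network that the root cannot hear, as in the $\Omega(D)$ bound of [6].

**Lemma 6.** *If a network $G$ has a trap, then there is a network $G^*$ on the same nodes such that, for every protocol, the root has the same view at time $T$ in $G$ and $G^*$, and some node of $G^*$ is asleep at time $T$.*

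*Proof.* Let $X$ be the node set of the tree carrying the plugs of $S(0,0,v_0)$. Rearrange the edges inside $X$ into a full binary tree of depth $w-1$, with the same top and the same leaves. This gives a network $G^*$, in which the deepest plug is at distance at least $w>T$ from the root.

The distance $d(X,z)$ from $X$ to a node $z$ is the same in both networks. By induction on $k$, a node $z$ with $d(X,z)>k$ has the same view at time $k$ in both. Indeed, it has the same ports and incoming edges, and its in-neighbours are at distance more than $k-1$ from $X$. Because of the trap, every path from $X$ to the root crosses a neck in each of the layers $1,\dots,m$. So the root is at distance more than $mL=T$ from $X$. ∎

## 3 Deterministic Protocols

We now prove Theorem 2. We first define random networks of small diameter. We then show that most of them can be rewired to contain a trap without changing any summary.

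We use one block, so $g=1$, and set
$$m=\Big\lfloor\tfrac18\big(N/(L^2b^2)\big)^{1/7}\Big\rfloor,\qquad \varepsilon=\frac1{4m},\qquad w=160m^2x,$$
where $x=bT=bmL$. The hypothesis on $N$ gives $m\ge1$, so $T\ge\frac1{16}(NL^5/b^2)^{1/7}$. Condition (1) holds because $50mw^2\le2^{21}m^7L^2b^2\le N$.

**Constructing the networks.** Independently for each $(t,\sigma)$, choose a uniform set $A\subseteq\mathbb Z_w$ of size $\varepsilon w=40mx$ and independent uniform *shifts* $s_i\in\mathbb Z_w$. Wire the station $S(t-1,\sigma,i)$ as follows.

- If $i\notin A$, the station is *ordinary*. Plug $s_i$ goes to socket $i$ of $E(t,\sigma)$. Every other plug $j$ goes to socket $j$ of the straight funnel of $S(t,\sigma,i)$.
- If $i\in A$, the station is a *hub*. For each $u\in\mathbb Z_w$, plug $s_i+u$ goes to socket $i$ of the cross funnel of $S(t,1-\sigma,u)$.

Every such network has diameter $\Theta(L)$. Indeed, a path entering an ordinary station or a station of layer $m$ can reach the return tree without meeting another station. A path entering a hub can continue to a station of one of these two kinds. Counting the starting station, three stations suffice in Observation 4.

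**Switches.** Fix $(t,\sigma)$ and $u\in\mathbb Z_w$, and define
$$y_i=s_i+u\ \text{ if } i\in A,\qquad y_i=s_i\ \text{ otherwise.} \tag{2}$$
Given $A$, the vector $y$ is uniform. Hence **$y$ is independent of $A$**.

For a set $A'$ of size $\varepsilon w$, the *switch to $A'$ at $(t,\sigma,u)$* reattaches plug $y_i$ of each station $S(t-1,\sigma,i)$. The plug goes to socket $i$ of the cross funnel of $S(t,1-\sigma,u)$ if $i\in A'$, and to socket $i$ of $E(t,\sigma)$ otherwise. No other plug uses these two funnels, so the result is a wiring. The switch to $A$ changes nothing.

For a fixed $\tau$, let $\Phi(A')$ be the pair of summaries of these two funnels in the $\tau$-run after the switch. Call $v$ *exposed for $(\tau,t,\sigma,u)$* if it belongs to no set $A'$ with $\Phi(A')=\Phi(A)$. We bound the number of exposed indices by the counting argument used for subset avoidance in communication complexity [1].

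**Lemma 7.** *With probability at least $7/8$, fewer than $\varepsilon w$ indices are exposed for each $(\tau,t,\sigma,u)$.*

*Proof.* Fix $(\tau,t,\sigma,u)$, and condition on $y$ and on the wirings of the layers before $t$. By Observation 5, this determines the function $\Phi$, while $A$ remains uniform.

For a value $z$ of $\Phi$, let $B_z$ be the set of indices belonging to no member of $\Phi^{-1}(z)$. The set of exposed indices is $B_{\Phi(A)}$. If $|B_z|\ge\varepsilon w$, then
$$\Pr[\Phi(A)=z]\le\Pr[A\cap B_z=\emptyset]\le(1-\varepsilon)^{\varepsilon w}\le e^{-10x}.$$
There are at most $2^{2x}$ values $z$, at most $2^x$ words $\tau$, and $2mw\le320x^4$ triples $(t,\sigma,u)$. Using $x\le e^{x-1}$, the probability of failure is at most
$$320x^4\,8^xe^{-10x}\le320e^{-4}(8e^{-6})^x<1/8.\qquad∎$$

**Proposition 8.** *If $G$ satisfies the conclusion of Lemma 7, then there is a network $G'$ with a trap in which the root has the same view at time $T$ as in $G$.*

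*Proof.* Let $\tau$ be the trace of the return edge in the real run on $G$. Say that $(t,\sigma)$ *rejects* a pair $(v_0,v_1)$ if $S(t-1,\sigma,v_\sigma)$ is a hub, or if $v_\sigma$ is exposed for $(\tau,t,\sigma,v_{1-\sigma})$. Each $(t,\sigma)$ rejects fewer than $2\varepsilon w^2$ pairs. Since $2m\cdot2\varepsilon=1$, some pair $(v_0,v_1)$ is never rejected.

For each $(t,\sigma)$, we can thus choose a switch at $(t,\sigma,v_{1-\sigma})$ to a set $A'\ni v_\sigma$ with $\Phi(A')=\Phi(A)$. These $2m$ switches involve disjoint sets of plugs and disjoint pairs of funnels. Let $G'$ be the result of performing all of them.

The pair $(v_0,v_1)$ is a trap in $G'$. Indeed, $S(t-1,\sigma,v_\sigma)$ is ordinary in $G$, so all its plugs but one stay in its lane. The remaining plug has been moved to $S(t,1-\sigma,v_{1-\sigma})$.

We claim that all summaries are the same in the $\tau$-runs on $G$ and $G'$. This is clear for layer $0$ and for the spare funnel, which receive no plugs. If it holds up to layer $t-1$, then the plugs of that layer send the same traces in both networks. A funnel of layer $t$ that is not involved in a switch therefore has the same summary. A funnel involved in a switch has the same summary because $\Phi(A')=\Phi(A)$. This proves the claim.

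By Observation 5, the $\tau$-run on $G'$ has answer $\tau$. So the root also receives $\tau$ in the real run on $G'$. ∎

*Proof of Theorem 2.* Take $G$ as in Lemma 7. Its diameter is $\Theta(L)$. If the root reported by time $T$ on $G$, it would do so on the network $G'$ of Proposition 8. It would then do so on the network $(G')^*$ of Lemma 6, where a node is still asleep. ∎

## 4 Randomized Protocols

The switches of Section 3 depend on the protocol, so they are of no use against random fingerprints. We now let shortcuts be redirected occasionally even in the networks of small diameter, and we let hubs use each cross edge only with probability $1/2$. We show that planting a trap then barely changes the distribution of the summaries.

We write $H$ for entropy, $I$ for mutual information and $\mathrm{TV}$ for total variation distance. We use the inequalities of Pinsker and Fano, and the inequality $\sum_iI(Z_i;W)\le I((Z_i)_i;W)$ for independent $Z_i$ (see [2]).

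Let $L=\lceil\log_2N\rceil$, and let $m$ be the largest integer for which $x=bmL$ satisfies $50x^{37}\le N$. For large $N$ we have $m\ge1$ and $x=\Theta(N^{1/37})$, so $T=\Theta(N^{1/37}/b)$. Set
$$g=x^2,\qquad w=x^{17},\qquad p=x^{-8},\qquad\rho=x^{-4}.$$
Condition (1) holds since $m\le x$.

**Constructing the networks.** In each block, each station $S(t-1,\sigma,i)$ makes three independent choices. It is a hub with probability $p$. It draws a uniform shift $s_i$. It also draws a *destination* $d_i$, which is "exit" with probability $1-\rho$ and is otherwise uniform in $\mathbb Z_w$.

- An ordinary station is wired as in Section 3, with one exception. If $d_i=u\in\mathbb Z_w$, then plug $s_i$ goes to socket $i$ of the cross funnel of $S(t,1-\sigma,u)$.
- A hub ignores $d_i$ and tosses an independent fair coin for each plug $j$. The plug either is attached as in Section 3, or goes to socket $j$ of the straight funnel of $S(t,\sigma,i)$.

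We call this the *plain* distribution. It has at most $4x^{20}$ stations. A station before layer $m$ has no plug in an exit funnel with probability at most $2x^{-4}$, and no plug in its own lane with probability at most $2^{-w}$. So with probability $1-o(1)$, the second event never occurs, and the first never occurs six times in a row along a lane. The diameter is then $O(\log N)$ by Observation 4.

To *plant* $(v_0,v_1)$ in a block, we condition every station $S(t-1,\sigma,v_\sigma)$ of that block to be ordinary with destination $v_{1-\sigma}$. This creates a trap.

**Hiding one edge.** Until the final proof, fix a deterministic protocol. For the next lemma, also fix $\tau$, a block, a pair $(t,\sigma)$ and the summaries of layer $t-1$. Let $O$ be the list of the summaries of the funnels of $(t,\sigma)$ in the $\tau$-run.

**Lemma 9.** *On average over $v,u\in\mathbb Z_w$, conditioning $S(t-1,\sigma,v)$ to be ordinary with destination $u$ changes the law of $O$ by $O(x^{-3/2})$ in total variation.*

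*Proof.* Let $A$ be the set of hubs. For $u\in\mathbb Z_w$, let $Y_u=\{i\notin A:d_i=u\}$, and let $c_u$ be the summary of the cross funnel of $S(t,1-\sigma,u)$. We first show that
$$I(Y_u;c_u\mid A,s)=O(x^{-7}). \tag{3}$$

Define $y$ by (2) and condition on it, which does not affect the law of $A$. Then $c_u=f(Z\cup Y_u)$, where $f$ is a fixed function with at most $2^x$ values and $Z$ is a uniform subset of $A$. For $v\notin A$, let $\Delta(A,v)$ be the total variation distance between $f(Z)$ and $f(Z\cup\{v\})$.

Consider any set $P$ and a uniform subset $U$ of $P$. For $v\in P$, Pinsker's inequality gives $\Delta(P\setminus\{v\},v)^2\le2I(\mathbf 1_{v\in U};f(U))$. These mutual informations sum to at most $x$. Hence, by Cauchy–Schwarz,
$$\sum_{v\in P}\Delta(P\setminus\{v\},v)\le\sqrt{2x|P|}.$$
Since each index belongs to $A$ independently with probability $p$, we obtain
$$\mathbb E\sum_{v\notin A}\Delta(A,v)=\frac{1-p}{p}\,\mathbb E\sum_{v\in A}\Delta(A\setminus\{v\},v)\le\frac{\sqrt{2xpw}}p.$$

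Given $(A,s,Y_u)$, couple $c_u$ optimally with a variable $c'$ that has the law of $f(Z)$. Then $c'$ is independent of $Y_u$ given $(A,s)$. Separating the cases $|Y_u|\ge2$ and $|Y_u|=1$, we get
$$\Pr[c_u\ne c']\le\rho^2+\frac\rho w\cdot\frac{\sqrt{2xpw}}p\le3x^{-8}.$$
Fano's inequality now gives $I(Y_u;c_u\mid A,s)\le H(c_u\mid c')=O(x^{-7})$, proving (3).

We next bound the information that $O$ carries on $d=(d_i)_i$. Given $(A,s)$, the straight summaries in the lanes of ordinary stations are fixed. The other straight summaries and the exit summary have conditional entropy at most $(pw+1)x$ in total. Given $(A,s,d)$, the $c_u$ are independent, and the law of $c_u$ depends on $d$ only through $Y_u$. As $d$ is independent of $(A,s)$, it follows that
$$\sum_vI(d_v;O)\le I(d;O\mid A,s)\le(pw+1)x+\sum_uI(Y_u;c_u\mid A,s)=O(wx^{-7}).$$

Each event $d_v=u$ has probability $\rho/w$. So the relative entropy of the law of $O$ given $d_v=u$, with respect to the law of $O$, is $O(x^{-7}/\rho)=O(x^{-3})$ on average over $(v,u)$. By Pinsker's inequality and concavity, the average total variation distance is $O(x^{-3/2})$. Further conditioning on $v\notin A$ adds at most $p$. ∎

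**Hiding a trap.** Lemma 9 extends from one layer to a whole block.

**Lemma 10.** *Fix $\tau$ and a block. On average over $(v_0,v_1)$, planting $(v_0,v_1)$ changes the joint law of all summaries of the block in the $\tau$-run by $O(x^{-1/2})$ in total variation.*

*Proof.* With or without planting, the lists of summaries of the successive layers form a Markov chain, with the same initial value. Couple the two chains until they first differ. Their distance is then at most the sum over $t$ of the expected distance between their transition laws, where the expectation is over the plain law of layer $t-1$. That law does not depend on $(v_0,v_1)$. Each transition law is a product of two factors, one for each $(t,\sigma)$. Lemma 9 thus bounds the average by $2m\cdot O(x^{-3/2})=O(x^{-1/2})$. ∎

It remains to pass from $\tau$-runs to real runs, in which $\tau$ depends on the wiring. This is why we use many blocks: the root learns almost nothing about a typical one.

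**Proposition 11.** *Planting a uniform pair in a uniform block decreases the probability that the root reports by time $T$ by at most $O(x^{-1/2})$.*

*Proof.* Let $\pi$ be the law of the real trace of the return edge under the plain distribution. Let $\mathcal R$ be the set of traces that make the root report by time $T$. Let $W_k$ be the wiring of block $k$, and let $o_k(\tau,W_k)$ be the list of its summaries in the $\tau$-run.

Define $R_k(\tau,o)$ as the probability, over the wirings of the other blocks, that the $\tau$-run has answer $\tau$ when block $k$ has summaries $o$. By Observation 5, the probability that the real trace is $\tau$, given $W_k$, equals $R_k(\tau,o_k(\tau,W_k))$. We abbreviate this quantity to $R_k(\tau)$, and put
$$\gamma_k=\sum_\tau\mathbb E_{\rm plain}\max\{\pi(\tau)-R_k(\tau),0\}.$$
This is the total variation distance between the joint law of $W_k$ and the real trace, and the product of their laws. The $W_k$ are independent and the trace has entropy at most $x$. So by Pinsker's inequality, the average of $\gamma_k$ is $O(\sqrt{x/g})=O(x^{-1/2})$.

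Now plant $v=(v_0,v_1)$ in block $k$, and let $\eta(\tau,k,v)$ be the distance considered in Lemma 10. The quantity $\min\{R_k(\tau),\pi(\tau)\}$ is a function of $o_k(\tau,W_k)$ with values in $[0,\pi(\tau)]$. Hence the probability of a report is
$$\begin{aligned}
\sum_{\tau\in\mathcal R}\mathbb E_{\rm planted}R_k(\tau)
&\ge\sum_{\tau\in\mathcal R}\Big(\mathbb E_{\rm plain}\min\{R_k(\tau),\pi(\tau)\}-\pi(\tau)\,\eta(\tau,k,v)\Big)\\
&\ge\pi(\mathcal R)-\gamma_k-\sum_\tau\pi(\tau)\,\eta(\tau,k,v).
\end{aligned}$$
We conclude by averaging over $k$ and $v$ and applying Lemma 10. ∎

*Proof of Theorem 3.* Our distributions do not depend on the protocol, so Proposition 11 extends to randomized protocols by averaging. Every planted network $G$ has a trap. By Lemma 6, the root reports by time $T$ on $G$ exactly when it does so on $G^*$, where this is an error. This has probability at most $1/3$.

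On a plain network, the root therefore reports by time $T$ with probability at most $1/3+o(1)$. A plain network has diameter $O(\log N)$ with probability $1-o(1)$. So for large $N$, there is a network of that diameter on which the probability of a report by time $T$ is at most $1/2$. ∎

## 5 Conclusion and Future Work

We have shown that synchronizing a directed network, or merely confirming a broadcast, takes time $2^{\Theta(D)}$ in the worst case. The obstacle is the bandwidth of one-way links, and it remains when nodes have names, unbounded memory and randomness. Two lines of questions remain.

First, what is the right dependence on $N$? For finite automata at logarithmic diameter, the time lies between $\Omega(N^{1/7})$ and $O(N\log N)$, and we do not expect our exponents to be optimal. For unrestricted diameter, our results do not narrow the gap between $\Omega(N)$ and $O(N^2)$.

Second, which networks can be synchronized in time polynomial in $D$? Our proofs use cuts with many edges in one direction and a single edge in the other. Such cuts do not exist when every node has equal in-degree and out-degree, so Eulerian networks are a natural next case.
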